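\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\sw}{s_{\mathrm w}}
\newcommand{\cw}{c_{\mathrm w}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bk}{\mathbf{k}}

\title{Forward W-pair production at high energies ---\\
universal corrections to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At high energies half of the cross section for
$\mathrm{e^+e^-\to W^+W^-}$ comes from momentum transfers below the W
mass, where the existing resummations of electroweak logarithms do not
apply. We show that in this forward peak the off-shell cross section
factorizes into two neutrino--electron cross sections and a Coulomb
factor. This holds to all orders, apart from light-by-light loops,
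which start at relative order $\alpha^4$. The non-universal corrections
in the peak are thereby fixed by the leptonic W decay. We then
construct an improved Born approximation with next-to-leading
logarithmic accuracy from the peak to wide angles. It yields the total
cross section with a veto on hard radiation to all orders. The two
highest towers of logarithms are given explicitly, and the third
follows by matching to the known one-loop correction.
\end{abstract}

\section{Introduction}

W-pair production will be one of the most precisely measured reactions
at any lepton collider in the TeV range. Its electroweak corrections
grow with $L=\ln(s/M^2)$, where $M\equiv M_{\mathrm W}$, so that terms
beyond one loop are needed.

Denner, Dittmaier, Roth and Wackeroth \cite{ddrw}, building on
Ref.~\cite{bdd}, collected the universal corrections to
$\mathrm{e^+e^-\to WW}\to4f$ in an improved Born approximation (IBA).
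It contains effective couplings, the Coulomb singularity, and
initial-state radiation at an undetermined splitting scale $Q^2$. Their
two choices, $Q^2=s$ and $Q^2=|t_{\min}|$, give total cross sections
that differ by about 5\% at 1\,TeV. The IBA works best in the forward
direction, but its accuracy there could only be judged against the
explicit one-loop calculation. It contains neither the weak logarithms
nor the distortion of the W line shape.

The forward direction carries much of the rate. In lowest order
\begin{equation}
\sigma_{\rm Born}=\hat\sigma\left[2L-\frac83+\frac{1+4\sw^4}{24\cw^4}\right],
\qquad \hat\sigma=\frac{G_\mu^2M^4}{2\pi s},
\label{eq:born}
\end{equation}
for $s\gg M^2$. The interval $M^4/s<|t|<M^2$ alone contributes
$\hat\sigma(L-1)$.

In this article we replace the IBA at high energies by all-order
expressions of controlled accuracy. For $|t|\ll M^2$ we obtain the
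factorization formula (\ref{eq:fact}), which includes non-logarithmic
and non-resonant contributions. On resonance it reduces to the relation
(\ref{eq:R}) between the correction factor and the leptonic W width. The
resummed factor (\ref{eq:K}) connects this region to wide angles and
leads to the total cross section (\ref{eq:tot}). Our factorization
arguments rest on all-order power counting, as is usual in perturbative
gauge theory. The few numbers we give are evaluations of the formulas.

\section{Corrections to W-pair production at high energies --- state of
the art}

The $\Ord(\alpha)$ corrections are known at all angles, both for stable
W bosons \cite{oneloop} and for the four-fermion processes \cite{ee4f}.
Higher orders are available for initial-state radiation \cite{isr} and
near threshold \cite{thr}.

At high energies the one-loop Sudakov logarithms \cite{sud1} have been
resummed \cite{flmm,cfkm,dr}. The two-loop terms $\alpha^2L^4$,
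$\alpha^2L^3$ and $\alpha^2L^2$ are known \cite{kmp,kmpu}, and two-loop
logarithms have recently been automated \cite{lm}. These results
require $|t|,|u|\gg M^2$. Ref.~\cite{kmp} notes explicitly that its
approximation fails at small angles, where Regge logarithms become
large. To our knowledge the weak corrections to the forward peak, and
hence to the total cross section, have not been obtained beyond one
loop.

Several of our tools are old. Factorization at a nearby $t$-channel pole
goes back to Chew and Low \cite{chewlow}, and in lowest order it
underlies the neutrino distribution of a charged lepton \cite{nupdf}.
Our Coulomb factor is of the Bethe--Maximon type \cite{bm}. Fermion
reggeization in non-abelian theories was found by Fadin and Sherman
\cite{fs} and studied for general gauge groups, including the
electroweak one, by Grisaru and Schnitzer \cite{gs}. Other electroweak
Regge limits are treated in Refs.~\cite{flmm,blp}. The link between
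Regge and Sudakov logarithms is known from QCD \cite{dipole}. The new
results are the factorization of the off-shell process in the presence
of photon exchange, the correction factor that is uniform in the angle,
and the resummed total cross section.

\section{The forward peak --- factorization at the neutrino pole}
\label{se:peak}

\subsection{Preliminaries}

We consider
\begin{equation}
\mathrm e^-(p_-)+\mathrm e^+(p_+)\to X_-(P_-)+X_+(P_+).
\end{equation}
Each cluster $X_\pm$ contains a fermion pair with the quantum numbers of
a $\mathrm W^\pm$, other than $\mathrm e\nu_{\mathrm e}$, at generic
angles in its rest frame. It may also contain any number of photons and
gluons. The masses $M_\pm$ of the clusters are of order $M$, but need not
be resonant. Let $\bq$ be the transverse momentum of $X_-$ and
$q=|\bq|$. For forward production with $q\ll M$, the exchanged momentum
$p_\nu=p_--P_-$ obeys
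\begin{equation}
t=p_\nu^2=-(q^2+q_0^2),\qquad q_0=M_+M_-/\sqrt s .
\end{equation}
In this section we take $q_0\lesssim q\ll M$. We drop terms of relative
order $q/M$ or $M/\sqrt s$, which may be multiplied by logarithms. No
ordering between $q$ and the W width is assumed.

We begin with the graphs in which only the neutrino joins the clusters.
They have the form $\M_\nu=[B_+|p_\nu|B_-\rangle/t$. The Weyl spinors
$B_\pm$ contain all corrections inside a cluster and the square root of
the neutrino residue. The momenta
\begin{equation}
n_\pm=P_\pm-\frac{M_\pm^2}{M_\pm^2-t}\,p_\pm
\end{equation}
are light-like. They define on-shell amplitudes $A_-$ for
$\bar\nu_{\mathrm e}(n_-)\,\mathrm e^-\to X_-$ and $A_+$ for
$\nu_{\mathrm e}(n_+)\,\mathrm e^+\to X_+$, with all final-state momenta
and both beam directions unchanged. Up to $\Ord(t/M^2)$ one has
$A_-=\langle n_-B_-\rangle$. We expand
\begin{equation}
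|B_-\rangle=\frac{|p_-\rangle\langle p_+B_-\rangle-|p_+\rangle\langle p_-B_-\rangle}
{\langle p_+p_-\rangle}.
\label{eq:schouten}
\end{equation}
In the rest frame of $X_-$, the momentum $p_+$ equals $(s/M_-^2)\,n_-$ up
to an angle of order $q/M$. Hence
$|\langle p_+B_-\rangle|=\sqrt s\,|A_-|/M_-$, whereas
$\langle p_-B_-\rangle$ is at most of the order of $A_-$. Moreover,
$|[p_+|p_\nu|p_-\rangle|=\sqrt s\,q$ and
$[p_+|p_\nu|p_+\rangle=\Ord(M^2)$. The second term in
(\ref{eq:schouten}) is therefore suppressed by
$M^3/(sq)\lesssim M/\sqrt s$. Treating $B_+$ in the same way, we find,
up to a phase convention,
\begin{equation}
\M_\nu=\frac{\sqrt s\,A_+A_-}{M_+M_-}\;\frac{q_x+\ri q_y}{q^2+q_0^2}.
\label{eq:pole}
\end{equation}

\subsection{Exchanges between the clusters}

An additional exchanged line of spin $j$ changes the high-energy
behaviour by a factor $s^{j-1}$ \cite{chengwu}. The terms of order
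$\sqrt s$ thus involve one fermion and any number of vector bosons. The
enhancement $1/q$ in (\ref{eq:pole}) arises at impact parameters
$b\sim1/q\gg1/M$, which no heavy line can bridge. The exchanged bosons
are therefore photons or gluons, and the fermion is the neutrino. A
massless neutrino couples to light fields only through operators of
dimension six or more, so it propagates freely up to $\Ord(q^2/M^2)$.

We omit graphs in which an exchanged photon ends on a light-by-light
loop of light fermions. They need four photon vertices on the loop and
four more elsewhere, so they enter the cross section at order $\alpha^4$
relative to the Born term. All other graphs can be summed in three
steps, which follow the treatment of soft exchanges in Ref.~\cite{css}.
We write the momentum of an exchanged photon as
\begin{equation}
k=\frac{s_+p_-+s_-p_+}{s}+k_\perp,\qquad s_\pm=2p_\pm k,\qquad |\bk|\ll M .
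\end{equation}

{\it Soft approximation.} Inside $X_-$ we replace $k$ by $s_-p_+/s$ and
contract the photon vertex with $p_+$. The denominators of this cluster
have the form $zs_-+\Delta+\ri0$, where $z$ is a light-cone momentum
fraction up to a sign, and $\Delta$ depends on $\bk$ through terms of
order $|\bk|M$. The error is thus $\Ord(|\bk|M/|s_-|)$. It is
negligible if $|s_-|\gtrsim s_0\equiv\min(M^2,\sqrt s\,|\bk|)$. The same
holds for $X_+$ and $s_+$.

{\it Contour deformation.} The region $|s_\pm|\ll s_0$ can be avoided. We
route $k$ along the charged line to the hard vertex of the cluster, and
from there through the neutrino. Charged lines with $z\to0$ are power
suppressed. The remaining charged lines of low virtuality belong either
to the incoming electron or to the outgoing resonance and its decay
products. For a photon on the incoming line, all nearby poles in $s_-$
lie on one side of the real axis. For a photon on an outgoing line, they
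all lie on the other side. A pinch would require a charged spectator
emitted before the hard vertex, and this occurs only in the omitted
loops.

The hard vertex and the neutrino propagator vary on the scale
$|s_\pm|\gtrsim M^2$. The photon denominator $s_+s_-/s-\bk^2$ is regular
for $|s_\pm|\ll s_0$. In each graph the contours can therefore be moved
to $|s_\pm|\sim s_0$. There we make the soft approximation, and then we
move them back.

{\it Ward identity.} Each photon is now polarized along its momentum. We
fix the gauge of the W field in an electromagnetically covariant way.
The only off-shell leg of the cluster, apart from the photons, is the
neutral neutrino. The sum over all attachments therefore vanishes for
$s_-\neq0$. In particular, photons with large $|s_-|$ or $|s_+|$ cancel,
which includes those collinear to one cluster. What remains are the
poles of the external legs. The incoming and outgoing charges are equal,
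so these combine to
\begin{equation}
\frac1{s_-+\ri0}+\frac1{-s_-+\ri0}=-2\pi\ri\,\delta(s_-)
\end{equation}
for each photon, multiplied by the total charge and by the amplitude
without that photon. For gluons the total charge is zero, and they drop
out.

The two $\delta$ functions leave a transverse integral for each photon.
The sum over any number of photons exponentiates in impact-parameter
space and multiplies the Fourier transform of (\ref{eq:pole}) by
$\re^{\ri\chi(b)}$, where
\begin{equation}
\chi(b)=4\pi\alpha\int\frac{\rd^2\bk}{(2\pi)^2}\,
\frac{\re^{\ri\bk\cdot\mathbf b}}{\bk^2+m_\gamma^2}
=-2\alpha\ln b+\mbox{const}\qquad(m_\gamma\to0).
\label{eq:chi}
\end{equation}

\subsection{Factorized cross section}

The factor $q/(q^2+q_0^2)$ in the modulus of (\ref{eq:pole}) is thus
replaced by the modulus of
\begin{equation}
I(q)=\int_0^\infty\rd b\;b\,J_1(qb)\,q_0K_1(q_0b)\,\re^{\ri\chi(b)},
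\qquad |I(q)|^2\equiv\frac{q^2\,C}{(q^2+q_0^2)^2}.
\label{eq:I}
\end{equation}
The phase space is
$[\rd q^2/(8\pi s)]\prod_\pm[\rd M_\pm^2\,\rd\Phi_\pm/(2\pi)]$. For fixed
helicities the subprocess cross sections are
$\rd\sigma_\pm=|A_\pm|^2\rd\Phi_\pm/(2M_\pm^2)$. With the flux factor
$1/(2s)$ we obtain
\begin{equation}
\boxed{\;\rd\sigma=\frac{C}{16\pi^3s}\,\frac{q^2\,\rd q^2}{(q^2+q_0^2)^2}\,
\rd M_+^2\,\rd M_-^2\;
\rd\sigma_{\nu_{\mathrm e}\mathrm e^+\to X_+}\;
\rd\sigma_{\bar\nu_{\mathrm e}\mathrm e^-\to X_-}\;}
\label{eq:fact}
\end{equation}
Averaging over the $\mathrm e^\pm$ spins on both sides leaves this formula
unchanged.

No expansion about the W poles has been made. Background diagrams, weak
and QCD corrections, and hard or soft radiation are all contained in the
two subprocesses. Each W line shape, including its radiative distortion,
is that of the Glashow resonance \cite{glashow}, weighted by the smooth
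kernel in (\ref{eq:fact}). No further interference between the two
resonances survives. At one loop the suppression of non-factorizable
corrections at high energy was seen in Ref.~\cite{nonfact}.

For $\re^{\ri\chi}\propto b^{-2\ri\alpha}$, Eq.~(\ref{eq:I}) is a
Weber--Schafheitlin integral. Up to a phase it equals
\begin{equation*}
\frac{q}{q_0^2}\,\Gamma(2-\ri\alpha)\Gamma(1-\ri\alpha)\,
{}_2F_1(2-\ri\alpha,1-\ri\alpha;2;-q^2/q_0^2).
\end{equation*}
Pfaff's transformation gives, with $y=q^2/(q^2+q_0^2)$,
\begin{align}
C&=\left|\Gamma(2-\ri\alpha)\Gamma(1-\ri\alpha)\,
{}_2F_1(\ri\alpha,1-\ri\alpha;2;y)\right|^2\nonumber\\
&=1+\alpha^2\left[2\,\mathrm{Li}_2(y)-\frac{\pi^2}3
+\frac{(1-y)^2}{y^2}\ln^2(1-y)\right]+\Ord(\alpha^4).
\label{eq:C}
\end{align}
In the second line we used that the coefficient of $y^n$ in ${}_2F_1$ is
$(\ri\alpha+\alpha^2/n)/[n(n+1)]+\Ord(\alpha^3)$ for $n\ge1$. Gauss's
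formula shows that $C\to1$ for $q\gg q_0$. Vacuum polarization replaces
$\alpha$ by the running coupling under the integral (\ref{eq:chi}). This
leaves (\ref{eq:I}) and (\ref{eq:fact}) intact and changes
(\ref{eq:C}) at $\Ord(\alpha^3)$.

The integral over the peak can also be done exactly. We insert $b^\delta$
with $\delta\to0^+$ in (\ref{eq:I}). Parseval's identity gives
\begin{align*}
\int_0^\infty\rd q^2\,|I|^2&=\Big(\frac{4}{q_0^2}\Big)^{\delta}\,
\frac{\Gamma(2+\delta)\Gamma(1+\delta)^2\Gamma(\delta)}{\Gamma(2+2\delta)}\\
&=\frac1\delta+\ln\frac4{q_0^2}-1+2\psi(1)+\Ord(\delta).
\end{align*}
For $q>\Lambda\gg q_0$ we may set $q_0K_1(q_0b)=1/b$. Then
$I=2^\beta q^{-1-\beta}\,\Gamma(1+\beta/2)/\Gamma(1-\beta/2)$ with
$\beta=\delta-2\ri\alpha$, and this tail contributes
$1/\delta+\ln(4/\Lambda^2)+2\,\mathrm{Re}\,\psi(1+\ri\alpha)$. The
difference is
\begin{equation}
\int_0^{\Lambda^2}\rd q^2\,|I|^2=\ln\frac{s\Lambda^2}{M_+^2M_-^2}-1
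-2\left[\mathrm{Re}\,\psi(1+\ri\alpha)-\psi(1)\right].
\end{equation}
The last term is $-2\zeta(3)\alpha^2+\Ord(\alpha^4)$. The entire
interaction between the clusters is thus an effect of order $10^{-4}$.

\subsection{Relation to the leptonic W width}

From now on we use the pole approximation and integrate over the W
decays, so that non-factorizable corrections cancel \cite{fkm}. In lowest
order each unpolarized subprocess gives
$\int\rd M_\pm^2\,\sigma_\pm=24\pi^2\Gamma_0/M$, with
$\Gamma_0=G_\mu M^3/(6\sqrt2\pi)$. The prefactor in (\ref{eq:fact}) then
becomes $36\pi\Gamma_0^2/(M^2s)=\hat\sigma$, as it must.

We require that the energy radiated in the production process be below
$\varepsilon\sqrt s/2$. Then
\begin{equation}
\rd\sigma=R\,C\,\rd\sigma_{\rm Born},
\label{eq:Rdef}
\end{equation}
where $R$ depends on neither $s$ nor $t$. We now evaluate $R$ for
$\varepsilon\ll1$, leaving aside soft light-fermion pairs.

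By CPT, the virtual corrections to $\nu\mathrm e\to\mathrm W$ and
$\mathrm W\to\mathrm e\nu$ agree. Soft photons are emitted independently
\cite{yfs}, with the same density in both processes. In the variables
$v=2p_-k/M^2$ and $w=2n_-k/M^2$ this density is
\begin{equation}
\rd n_\gamma=\frac\alpha\pi\,\frac{\rd w}{w}\,\rd h
\left[\frac1{h(1+h)^2}-\frac{m_{\mathrm e}^2}{M^2h^2}\right],
\qquad h=\frac vw>\frac{m_{\mathrm e}^2}{M^2}.
\end{equation}
Its integral over $h$ is $\eta\,\rd w/w$, where
\begin{equation}
\eta=\frac\alpha\pi(L_{\mathrm e}-2),\qquad
L_{\mathrm e}=\ln\frac{M^2}{m_{\mathrm e}^2}.
\end{equation}
Only the measured variable differs. The photon energy is $w\sqrt s/2$ in
the collider and $(v+w)M/2$ in the decay.

Let $\Gamma_{\mathrm e}(\varepsilon)$ be the width for
$\mathrm W\to\mathrm e\nu$ with total photon energy below
$\varepsilon M/2$. The Laplace transform of the decay spectrum has the
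form $\mathcal N\tau^{-\eta}$, so that
$\Gamma_{\mathrm e}(\varepsilon)/\Gamma_0=\mathcal N\varepsilon^\eta/\Gamma(1+\eta)$.
For each beam the transform is $\mathcal N\re^{c_\gamma}\tau^{-\eta}$, with
\begin{equation}
c_\gamma=\int\rd n_\gamma\left[\re^{-\tau w}-\re^{-\tau(v+w)}\right]
=\frac\alpha\pi\int_0^\infty\rd h\,\frac{\ln(1+h)}{h(1+h)^2}
=\frac\alpha\pi\left(\frac{\pi^2}6-1\right).
\end{equation}
Multiplying the transforms for the two beams and inverting, we find
\begin{equation}
\boxed{\;R=\left[\frac{\Gamma_{\mathrm e}(\varepsilon)}{\Gamma_0}\right]^2
\re^{2c_\gamma}\,\frac{\Gamma(1+\eta)^2}{\Gamma(1+2\eta)}\;}
\label{eq:R}
\end{equation}
At any loop order the weak, top-quark, Higgs-boson and mixed QCD
corrections enter the peak only through the width.

To compare with the IBA we expand to first order. The radiative decay
\cite{ms} has the distribution
\begin{equation}
\frac{\rd\Gamma}{\Gamma_0}=\frac{\alpha}{2\pi}\,\rd v\,\rd w
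\left\{\frac{w\,[(1-v)^2+(1-w)^2]}{v\,x^2}
-\frac{2m_{\mathrm e}^2}{M^2v^2}\right\},\qquad x=v+w .
\end{equation}
Integration over $m_{\mathrm e}^2x/[M^2(1-x)]<v<x$ gives
\begin{equation*}
\frac1{\Gamma_0}\frac{\rd\Gamma}{\rd x}=\frac\alpha{2\pi}
\left\{\frac{1+(1-x)^2}{x}\,[L_{\mathrm e}+\ln(1-x)-1]
-\frac{2x}3-\frac{2(1-x)}x\right\}.
\end{equation*}
The integral over $x>\varepsilon$ is
$(\alpha/\pi)[-(L_{\mathrm e}-2)\ln\varepsilon-\frac34L_{\mathrm e}
+\frac{53}{24}-\frac{\pi^2}{6}]$. We subtract it from the inclusive
width, written as $\Gamma_0(1+\delta_{\mathrm W})$, and obtain
\begin{equation}
R=1+\frac{2\alpha}\pi(L_{\mathrm e}-2)\left(\ln\varepsilon+\frac34\right)
+2\delta_{\mathrm W}+\frac{2\alpha}\pi\left(\frac{\pi^2}3-\frac{41}{24}\right)
+\Ord(\alpha^2).
\label{eq:R1}
\end{equation}

The structure functions of the IBA give the second term with
$L_{\mathrm e}-2$ replaced by $\ln(Q^2/m_{\mathrm e}^2)-1$. In the peak
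the splitting scale is therefore $Q^2=M^2/\re\approx(49\,\mathrm{GeV})^2$.
A scale of the order of $M$ has been considered before in one-loop
studies \cite{lep2}. The two scales of Ref.~\cite{ddrw} miss this value
by factors of order $s/M^2$ in opposite directions. The last two terms
of (\ref{eq:R1}) are the complete non-universal one-loop correction.
With $\delta_{\mathrm W}\approx-0.35\%$ \cite{width} they are $-0.70\%$
and $+0.73\%$, and almost cancel.

\section{From the peak to wide angles --- resummed improved Born
approximation}

\subsection{Preliminaries}

We keep the energy cut, with $\varepsilon$ fixed. In addition we veto
radiation whose transverse momentum $k_T$ relative to the nearest of the
four charged particles $\mathrm e^\pm$, $\mathrm W^\pm$ exceeds $M$.
Additional heavy bosons are excluded. The factor $R$ is defined by
(\ref{eq:Rdef}) for these cuts. For $\varepsilon\ll1$ the veto has no
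effect in the peak, where $k_T\lesssim\varepsilon M$.

Only transverse W bosons have a forward peak. At leading power their Born
cross section is, for all angles,
\begin{equation}
\rd\sigma^{\mathrm T}_{\rm Born}=\hat\sigma\,\frac{q^2(t^2+u^2)}{t^2s^2}\,\rd|t|,
\qquad q^2=\frac{tu-M^4}{s}.
\label{eq:bornT}
\end{equation}
With $m_T^2=M^2+q^2=(M^2-t)(M^2-u)/s$ we define
\begin{gather}
l=\ln\Big(1+\frac{q^2}{M^2}\Big),\qquad
l_{\mathrm Z}=\ln\Big(1+\frac{q^2}{M_{\mathrm Z}^2}\Big),\qquad
\rho=\ln\frac{M_{\mathrm Z}^2}{M^2},\nonumber\\
L_t=\ln\frac{M^2-t}{m_T^2},\qquad L_u=\ln\frac{M^2-u}{m_T^2},\qquad
Y=L_t+L_u=L-l .
\end{gather}
The Z charges of $\mathrm e^-_{\mathrm L}$, $\mathrm W^-$ and the neutrino are
\begin{equation}
z_{\mathrm e}=\frac{2\sw^2-1}{2\sw\cw},\qquad
z_{\mathrm W}=-\frac{\cw}{\sw},\qquad
z_\nu=z_{\mathrm e}-z_{\mathrm W}=\frac1{2\sw\cw}.
\end{equation}
Next-to-leading logarithmic (NLL) accuracy means that the logarithm of
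the correction factor contains all terms of order $\alpha^n$ with at
least $n$ powers of $l$ and $Y$ together. The relative error is then
$\Ord(\alpha)$ as long as $\alpha L\lesssim1$.

We use two published results.

(A) For $|t|,|u|\gg M^2$ the amplitude is the product of a hard amplitude
of the unbroken theory, an evolution factor down to $\mu=M$, a matching
factor at that scale, and a QED matrix element \cite{cfkm}. The logarithm
of the matching factor is at most linear in the large logarithms. At NLL
the evolution factor is $\exp\int_{M^2}^{\mu_h^2}\gamma\,\rd\mu^2/\mu^2$,
where $\mu_h$ is the hard scale and
\begin{equation}
\gamma=\sum_{i=1,2}\frac{\hat\alpha_i}{2\pi}\sum_{j<k}T^{(i)}_j\!\cdot T^{(i)}_k
\ln\frac{-s_{jk}-\ri0}{\mu^2}+\frac{3(3\alpha_2+\alpha_1)}{16\pi}
+\frac{b_2\alpha_2}{4\pi}.
\label{eq:gamma}
\end{equation}
Here $T_j^{(i)}$ are the U(1) and SU(2) generators of the four particles,
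all taken as incoming, and $s_{jk}$ is $s$, $t$ or $u$. The
$\overline{\rm MS}$ couplings $\alpha_i(\mu)$ run at two loops, with
one-loop coefficients $b_1=-41/6$ and $b_2=19/6$. The two-loop cusp term
is included through \cite{kmp,cfkm}
\begin{equation}
\hat\alpha_i=\alpha_i\Big(1+\kappa_i\frac{\alpha_i}{4\pi}\Big),\qquad
\kappa_1=-\frac{104}9,\qquad\kappa_2=\frac{70}9-\frac{2\pi^2}3 .
\end{equation}

(B) At fixed $t$, the terms $(\alpha\ln s)^n$ of an amplitude with
exchange of a non-singlet fermion are its leading logarithms. They sum to
the Born amplitude times $s^{\omega(t)}$, where $\omega$ is fixed at one
loop. See Refs.~\cite{fs,gs} for massive gauge bosons and
Refs.~\cite{bf,mssv} for the unbroken theory. The result for the total
cross section through the third tower of logarithms needs this
exponentiation only in the unbroken theory.

\subsection{Momentum transfers of the order of the W mass}

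A gauge boson whose rapidity is far from those of both clusters couples
to each cluster through a Wilson line. This line carries the charge that
the cluster has lost, which is that of the neutrino \cite{mssv}. The
photon therefore does not contribute. The W and Z bosons enter with
$g_{\mathrm W}^2=e^2/(2\sw^2)$ and $g_{\mathrm Z}^2=e^2z_\nu^2$.

In the Feynman gauge only the exchange between the two Wilson lines is
uniform in rapidity. It adds to the Born factor $\bq/q^2$ the term
\begin{equation}
-\ri\sum_{V={\rm W,Z}}g_V^2\int\frac{\rd^4k}{(2\pi)^4}\,\frac{2}{k^+k^-}\,
\frac1{k^+k^--\bk^2-M_V^2+\ri0}\,\frac{\bq-\bk}{(\bq-\bk)^2-k^+k^--\ri0}.
\end{equation}
The eikonal poles are principal values, since their $\delta$-function
parts give no rapidity logarithm. With $\zeta=k^+k^-$, the measure
becomes $Y\rd\zeta\,\rd^2\bk$ after integration over the rapidity
interval $Y$. The product $f(\zeta)$ of the last two factors is analytic
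in the upper half plane, so that
$\mathrm P\!\int\rd\zeta\,f(\zeta)/\zeta=\ri\pi f(0)$. Thus
\begin{equation}
\omega\,\frac{\bq}{q^2}=-\sum_V\frac{g_V^2}{8\pi^3}
\int\frac{\rd^2\bk}{\bk^2+M_V^2}\,\frac{\bq-\bk}{(\bq-\bk)^2}.
\label{eq:omegaint}
\end{equation}
By the two-dimensional Gauss law, the azimuthal average of the last
factor is $\theta(q-|\bk|)\,\bq/q^2$. The neutrino trajectory is therefore
\begin{equation}
\omega=-\frac\alpha{2\pi}\left[\frac{l}{2\sw^2}+z_\nu^2\,l_{\mathrm Z}\right].
\label{eq:omega}
\end{equation}
It vanishes at $q=0$, in agreement with Section~\ref{se:peak}. By (B),
the weak correction factor for $q\lesssim M$ is
$\re^{2\omega Y}[1+\Ord(\alpha)]$.

\subsection{Large momentum transfers}

Result (A) also holds at small angles if $q\gg M$. Indeed, a longitudinal
boost takes each lepton and its W boson to a wide angle with energies of
order $q$, so the expansion parameter is $M^2/q^2$. The hard amplitude,
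however, now contains powers of $Y$.

By (B) its leading powers exponentiate. The massless version of
(\ref{eq:omegaint}) in $4-2\epsilon$ dimensions is
$(3\alpha_2+\alpha_1)[1/\epsilon+\ln(\mu_h^2/q^2)]/(8\pi)$. Its finite part
vanishes for $\mu_h=q$. With the choice $\mu_h=m_T$, the
$\overline{\rm MS}$ hard amplitude therefore equals the Born amplitude up
to terms $\alpha(\alpha Y)^n$, which are beyond NLL.

The Born amplitude is proportional to $\alpha_2(m_T)(c_t/t+c_u/u)$, where
$c_t=T^bT^a$ and $c_u=T^aT^b$ are the two orderings of the isospin
generators. Only $c_t$ has a component along
$\mathrm{e^-e^+\to W^-W^+}$. The symmetric and antisymmetric combinations
have $s$-channel isospin 0 and 1. In the $t$ channel, $c_t$ has isospin
$1/2$ and the orthogonal combination $c_u+c_t/3$ has isospin $3/2$. On
the coefficients of $(c_t,c_u)$ the squared isospins therefore act as
\begin{equation}
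T_s^2=\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad
T_t^2=\begin{pmatrix}3/4&1\\0&15/4\end{pmatrix},\qquad
T_u^2=\begin{pmatrix}15/4&0\\1&3/4\end{pmatrix}.
\end{equation}
The two pairs of particles in channel $x$ contribute $T_x^2-11/4$ to
(\ref{eq:gamma}). With $\lambda=\ln(\mu^2/M^2)$, the SU(2) sum over pairs
becomes
\begin{equation}
-\frac{11}4(l-\lambda)-\frac34Y+\frac{7\pi\ri}4-N,\qquad
N=\begin{pmatrix}3L_t&L_u-\ri\pi\\L_t-\ri\pi&3L_u\end{pmatrix}.
\label{eq:N}
\end{equation}
The U(1) sum is $-(l-\lambda+Y-\ri\pi)/4$. The matrix $N$ is independent
of $\mu$, so no ordering is needed. The last term in (\ref{eq:gamma})
converts $\alpha_2(m_T)$ in the Born amplitude into $\alpha_2(M)$.

At $\mu=M$ only the Z boson leaves a large logarithm in the one-loop
matching factor. It follows from the double logarithms
$(\alpha/4\pi)\sum_{j<k}z_jz_k\ln^2(|s_{jk}|/M_{\mathrm Z}^2)$
\cite{sud1} and equals
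\begin{equation}
-\frac{\alpha\rho}{2\pi}\sum_{j<k}z_jz_k\ln\frac{|s_{jk}|}{M^2}
=\frac{\alpha\rho}{2\pi}\,Z,\qquad
Z=(z_{\mathrm e}^2+z_{\mathrm W}^2)L-2z_{\mathrm e}z_{\mathrm W}(L_u-L_t).
\label{eq:Z}
\end{equation}
At small angles $L_t\to0$, and
$Z=z_\nu^2Y+(z_{\mathrm e}^2+z_{\mathrm W}^2)\,l$.

It remains to include the photons below the scale $M$. Real and virtual
photons cancel wherever emission is accepted. The veto on $k_T$ coincides
with the matching scale and leaves no large logarithm at one loop. The
uncancelled photons have $k_T<M$ and energy fractions $x>\varepsilon$, so
they are collinear to one of the four particles.

Those with $k_T\gtrsim xM$ fill a region of size $\ln^2\varepsilon$ in the
variables $\ln x$ and $\ln k_T^2$. They give $\Ord(\alpha)$ without large
logarithms. Those with $k_T\ll xM$ are not emitted by a W boson, because
of its dead cone. Along a beam they see the rest of the event only
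through its total charge, since their angle is much smaller than
$M/\sqrt s$. Their contribution is thus the same as in the peak. The
photonic factor is therefore $R\,[1+\Ord(\alpha)]$. This argument applies
to $q\lesssim M$ as well.

\subsection{Resummed improved Born approximation}

Collecting the factors, we obtain
\begin{equation}
\boxed{\;\rd\sigma^{\mathrm T}=R\,K\,\rd\sigma^{\mathrm T}_{\rm Born},
\qquad K=\re^{S}\,G\;}
\label{eq:K}
\end{equation}
with
\begin{align}
S&=-\int_0^l\frac{\rd\lambda}{4\pi}\left[(11\hat\alpha_2+\hat\alpha_1)(l-\lambda)
+(3\hat\alpha_2+\hat\alpha_1)\Big(Y-\frac32\Big)\right]
+\frac\alpha\pi(l-l_{\mathrm Z})Z,
\label{eq:S}\\
G&=\left|(1,0)\,\re^{-rN}\binom{1}{t/u}\right|^2,\qquad
r=\int_0^l\rd\lambda\,\frac{\hat\alpha_2}{2\pi}.
\end{align}
The couplings are taken at $\mu^2=M^2\re^\lambda$. With
$d=\frac32(L_u-L_t)$ and $\Omega^2=d^2+(L_t-\ri\pi)(L_u-\ri\pi)$, the
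matrix exponential gives
\begin{equation}
G=\re^{-3rY}\left|\cosh r\Omega+\Big[d-\frac tu(L_u-\ri\pi)\Big]
\frac{\sinh r\Omega}{\Omega}\right|^2 .
\end{equation}

We verify the accuracy region by region. For $q\gg M$ one has
$l-l_{\mathrm Z}\to\rho$, and (\ref{eq:K}) is the result of the previous
subsection. At small angles $L_t$ and $t/u$ vanish. Without its $\ri\pi$
terms $N$ is then triangular, with $(\re^{-rN})_{11}=1$, and the term
linear in $\pi$ is imaginary. Hence
\begin{equation}
G=1+\Ord(\pi^2r^2)\qquad\mbox{for }|t|\ll s .
\label{eq:Gsmall}
\end{equation}
For $q\lesssim M$ this is $1+\Ord(\alpha^2)$. Since
$(3\alpha_2+\alpha_1)/4=\alpha[1/(2\sw^2)+z_\nu^2]$, we also have
$S=2\omega Y+\Ord(\alpha)$ there, with the exact trajectory
(\ref{eq:omega}). For $q\to0$ the factor $K$ tends to 1, as required by
(\ref{eq:Rdef}). The corrections of order $M^2/q^2$ that (A) neglects can
reach NLL only through terms $(\alpha Y)^n$, and (\ref{eq:omega}) supplies
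these for every $q$. Thus (\ref{eq:K}) has NLL accuracy uniformly from
$q\sim q_0$ up to any fixed angle below $180^\circ$.

The exact one-loop correction \cite{oneloop} can be included without
double counting. Let $\delta_{\rm rem}$ be that correction, for our cuts,
minus the $\Ord(\alpha)$ term of $RK$. It is free of large logarithms in
the same angular range. The replacement
\begin{equation}
K\to\re^S(G+\delta_{\rm rem})
\label{eq:match}
\end{equation}
makes (\ref{eq:K}) exact at one loop. The terms still missing at order
$\alpha^n$ then contain at most $2n-3$ logarithms.

\section{Results and comparison with the state of the art}

\subsection{Total cross section}

Longitudinal W pairs contribute $\hat\sigma/(24\cw^4)$ and
$\hat\sigma\sw^4/(6\cw^4)$ to (\ref{eq:born}) for left- and right-handed
electrons. They have no peak, so their known double-logarithmic factors
\cite{kmp} suffice:
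\begin{equation}
K_{\mathrm L,\mathrm R}=\exp\left[-\int_0^L\frac{\rd\lambda}{4\pi}\,
(L-\lambda)\,a_{\mathrm L,\mathrm R}\right],\qquad
a_{\mathrm L}=6\alpha_2+2\alpha_1,\quad a_{\mathrm R}=3\alpha_2+5\alpha_1 .
\end{equation}
The total cross section is
\begin{equation}
\boxed{\;\sigma=R\,\hat\sigma\left\{\int\rd|t|\,\frac{q^2(t^2+u^2)}{t^2s^2}\,K
+\frac{K_{\mathrm L}+4\sw^4K_{\mathrm R}}{24\cw^4}\right\}\;}
\label{eq:tot}
\end{equation}
where the integral runs over the full physical range.

The backward direction needs a separate estimate. There the Born cross
section vanishes like $|u|/s$, and the hard amplitude is dominated by
$c_u/u$, to which (B) applies in the $u$ channel. The phases in
(\ref{eq:N}) mix this structure into the physical amplitude with relative
weight $(t/u)[\Ord(r)+\Ord(\alpha)]$. The first term is contained in $G$
and contributes $\alpha^2L^3$ to the braces in (\ref{eq:tot}). The second
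causes an error of order $\alpha^2L^2$. Both are multiplied by functions
of $\alpha L^2$.

The angular integration adds at most one logarithm. Eq.~(\ref{eq:tot})
therefore contains the towers $\alpha^nL^{2n+1}$ and $\alpha^nL^{2n}$ for
all $n$. With the matching (\ref{eq:match}), and likewise
$K_{\mathrm L,\mathrm R}\to K_{\mathrm L,\mathrm R}(1+\delta_{\rm rem})$,
it also contains the tower $\alpha^nL^{2n-1}$.

We now extract the first two towers by expanding in $1/L$ at fixed
$\xi=\alpha L^2/(4\pi)$. We need the constants
\begin{gather}
C_{\mathrm e}=\frac{3}{4\sw^2}+\frac1{4\cw^2},\qquad
C_{\mathrm W}=\frac2{\sw^2},\qquad D=C_{\mathrm W}-C_{\mathrm e},\nonumber\\
B_{\mathrm e}=\frac{3b_2}{4\sw^4}+\frac{b_1}{4\cw^4},\qquad
B_{\mathrm W}=\frac{2b_2}{\sw^4}.
\end{gather}
For $M^2\ll|t|\ll s$ we put $l=xL$. Then $G=1+\Ord(L^{-2})$ by
(\ref{eq:Gsmall}), and (\ref{eq:S}) becomes
$S=-\xi\phi+(\xi P_1+\xi^2P_2)/L+\Ord(L^{-2})$, with
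\begin{align}
\phi(x)&=2Dx^2+4C_{\mathrm e}x,\nonumber\\
P_1(x)&=6C_{\mathrm e}x+4\rho\left[z_\nu^2(1-x)
+(z_{\mathrm e}^2+z_{\mathrm W}^2)x\right],\nonumber\\
P_2(x)&=\tfrac23(B_{\mathrm e}+B_{\mathrm W})x^3+2B_{\mathrm e}x^2(1-x).
\end{align}

The region $|t|<M^2$ gives $L-1+\Ord(1/L)$. Above it, the Born weight in
terms of $\tau=|t|/s$ is $(1/\tau-3+4\tau-2\tau^2)\,\rd\tau$. The first
term gives $L\int_0^1\rd x\,\re^S$. The other three integrate to $-5/3$
and are concentrated at wide angles, where
$K=\re^{-\xi\phi(1)}[1+\Ord(1/L)]$. Altogether,
\begin{equation}
\sigma=R\,\hat\sigma\left[L\,F_0(\xi)+F_1(\xi)+\Ord(1/L)\right],
\end{equation}
with
\begin{align}
F_0&=1+\int_0^1\rd x\,\re^{-\xi\phi}\nonumber\\
&=1+\sqrt{\frac{\pi}{8\xi D}}\;\re^{2\xi C_{\mathrm e}^2/D}
\left[\mathrm{erf}\Big(C_{\mathrm W}\sqrt{2\xi/D}\Big)
-\mathrm{erf}\Big(C_{\mathrm e}\sqrt{2\xi/D}\Big)\right],\\
F_1&=-1-\frac53\,\re^{-2\xi(C_{\mathrm e}+C_{\mathrm W})}
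+\int_0^1\rd x\,\re^{-\xi\phi}\,(\xi P_1+\xi^2P_2)\nonumber\\
&\quad+\frac{\re^{-4\xi C_{\mathrm e}}
+4\sw^4\,\re^{-2\xi(C_{\mathrm e}+1/\cw^2)}}{24\cw^4}.
\end{align}

At $\xi=0$ we recover (\ref{eq:born}). For large $\xi$ one finds
$F_0\simeq1+1/(4C_{\mathrm e}\xi)$. Unlike the fixed-angle cross section,
the total cross section is not exponentially suppressed. It tends to
$R\hat\sigma L$, which is half of the Born logarithm with a coefficient
fixed by the leptonic W decay.

The expansion of the leading function is
\begin{equation}
F_0=2-\frac23(C_{\mathrm W}+2C_{\mathrm e})\,\xi
+\frac2{15}(3C_{\mathrm W}^2+9C_{\mathrm W}C_{\mathrm e}+8C_{\mathrm e}^2)\,\xi^2+\dots
\end{equation}
For $\sw^2=0.223$ the first two towers read
\begin{align}
\frac{\sigma}{R\hat\sigma}={}&2L-2.58-\frac{\alpha}{4\pi}\left(10.9\,L^3-54.8\,L^2\right)
\nonumber\\
&+\Big(\frac{\alpha}{4\pi}\Big)^2\left(86.3\,L^5-691\,L^4\right)+\dots
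\end{align}
At 10\,TeV the two two-loop terms are about $+16\%$ and $-13\%$ of the
Born cross section. In view of this cancellation, applications should
use the matched integral (\ref{eq:tot}) rather than the truncated series.

\subsection{Differential distributions}

The wide-angle results of Ref.~\cite{kmp} provide independent checks. We
first take their SU(2) model, which corresponds to $\alpha_1=\rho=0$, and
expand in $\alpha_2(M)/(4\pi)$. For $M^2\ll|t|\ll s$, the one- and
two-loop coefficients of (\ref{eq:match}) are
\begin{align}
\delta^{(1)}&=E+c_0,\qquad E=-\tfrac{11}2l^2-3lY+\tfrac92l,\\
\delta^{(2)}&=\tfrac12E^2+c_0E
+b_2\left(\tfrac{11}6l^3+\tfrac32l^2Y-\tfrac94l^2\right)
-\kappa_2\left(\tfrac{11}2l^2+3lY\right)-4\pi^2l^2,
\label{eq:two}
\end{align}
where $c_0$ is the one-loop constant and single logarithms in
$\delta^{(2)}$ are not controlled. Substituting $l=L-Y$ gives
\begin{equation}
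E=-\tfrac{11}2L^2+\left(8Y+\tfrac92\right)L-\tfrac52Y^2-\tfrac92Y .
\end{equation}
This is the small-angle limit of Eq.~(13) of Ref.~\cite{kmp}. The last
two terms come there from the explicit one-loop diagrams, so they test
our treatment of the hard amplitude. In the Standard Model, with
$\sw^2=0.231$ and $\rho=0.252$, Eq.~(\ref{eq:S}) gives $-2.35Y^2-5.49Y$
for these terms. This agrees with Eq.~(32) of Ref.~\cite{kmp} and also
tests (\ref{eq:Z}).

The part of (\ref{eq:two}) with at least two powers of $L$ is
\begin{equation}
\tfrac{121}8L^4-\left(44Y+\tfrac{341}{18}\right)L^3
+\left[\tfrac{183}4Y^2+\tfrac{577}{12}Y+3-\tfrac{11}2(c_0+\kappa_2)-4\pi^2\right]L^2 .
\label{eq:kmp}
\end{equation}
It reproduces the small-angle limit of Eq.~(14) of Ref.~\cite{kmp},
except for the term $-4\pi^2L^2$. That equation keeps only the real part
of the soft anomalous dimension. The phases in (\ref{eq:N}) add
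$4\pi^2(t^2/u^2-1)L^2$ (cf.\ Ref.~\cite{kmpu}).

Eq.~(\ref{eq:kmp}) also shows why the fixed-angle result cannot be
integrated over the angle. At $q\sim M$, where $Y\simeq L$, it leaves a
spurious term $\frac{135}8L^4$. The additional terms
$-20LY^3+\frac{25}8Y^4$ in (\ref{eq:two}) cancel it. The true leading
two-loop term at fixed $t$ is only $2\omega^2L^2$. At $q=M$ one has
$2\omega=-2.38\,\alpha/\pi$, and the Regge factor lowers the cross section
by about 5\% at 10\,TeV.

\section{Conclusions}

We have derived all-order corrections to high-energy W-pair production
in the forward region, where the weak corrections were known only at one
loop. For $|t|\ll M_{\mathrm W}^2$ the off-shell cross section is the
product of two neutrino--electron cross sections and a known kernel, up
to power corrections and light-by-light loops. The non-universal
corrections there are those of the leptonic W decay, and the splitting
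scale of the improved Born approximation is $M_{\mathrm W}^2/\re$.

A single NLL factor connects the peak with the Regge and Sudakov regions.
Matched to the one-loop result, it determines the three highest towers of
logarithms in the total cross section to all orders. Electroweak double
logarithms can remove only half of the Born logarithm.

The total cross section obtained here refers to a veto on hard radiation.
It does not include the radiative return to low W-pair masses, which is
part of the uncut cross section of Ref.~\cite{ddrw}. The next order in
logarithmic accuracy would require the two-loop neutrino trajectory.

\end{document}
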